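\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{ThA}{Theorem}
\renewcommand{\theThA}{\Alph{ThA}}
\newtheorem{CorA}[ThA]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ot}{\otimes}
\newcommand{\va}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Kr}{\operatorname{Kr}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[AOP for distal automorphisms]{Asymptotic orthogonality of powers for distal automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a totally ergodic automorphism obtained from the one-point system by finitely many isometric extensions with compact Lie structure groups and arbitrary measurable cocycles. We prove that $T$ has asymptotically orthogonal powers (AOP). The convergence holds along all coprime pairs of exponents and is uniform in one of the two observables. This extends the theorem of Flaminio, Fr\k{a}czek, Ku\l aga-Przymus and Lema\'nczyk on affine unipotent diffeomorphisms of nilmanifolds.

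We also answer their question whether all totally ergodic distal systems have the AOP property. Over any irrational rotation:

(i) every totally ergodic isometric extension has the AOP property;

(ii) one of these extensions has a totally ergodic two-point extension without the AOP property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be an automorphism of a standard Borel probability space $(X,\mu)$, and let $J(T^r,T^s)$ be the set of joinings of $T^r$ and $T^s$. Suppose that $T$ is \emph{totally ergodic}, i.e.\ that all its non-zero powers are ergodic. Then $T$ has \emph{asymptotically orthogonal powers} (AOP) if, for all $f,g$ in the space $L^2_0(X,\mu)$ of zero mean functions,
\begin{equation}\label{eq:aop}
\sup_{\rho\in J(T^p,T^q)}\Big|\int_{X\times X}f\ot g\,d\rho\Big|\longrightarrow0
\end{equation}
as the distinct primes $p,q$ tend to infinity. This notion is due to El Abdalaoui, Lema\'nczyk and de la Rue \cite{ALR}. Through the criterion of K\'atai \cite{Ka} and Bourgain, Sarnak and Ziegler \cite{BSZ}, it implies M\"obius orthogonality in all uniquely ergodic models of $T$, also on typical short intervals \cite{ALR,AKLR}.

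Among distal systems, the AOP property is known for automorphisms with quasi-discrete spectrum \cite{ALR}, for smooth skew products over a generic rotation \cite{KL}, and for some specially constructed continuous Anzai skew products \cite{KLR}. Flaminio, Fr\k{a}czek, Ku\l aga-Przymus and Lema\'nczyk \cite[Theorem~A]{FFKL} proved it for all ergodic affine unipotent diffeomorphisms of compact connected nilmanifolds. In these cases a special feature of the cocycles makes the integrals in \eqref{eq:aop} vanish for large $p,q$, on a linearly dense set of functions. Litman and Wang \cite{LW} used joinings of prime powers in a related way for Lipschitz skew products on the Heisenberg nilmanifold.

The introduction of \cite{FFKL} asks whether, in the distal case, total ergodicity alone implies the AOP property. We show that it does in finite dimension, and that it does not in general.

Let $K_1,\dots,K_k$ be compact Lie groups, not necessarily connected, and let $L_j<K_j$ be closed subgroups. Consider a map of $K_1/L_1\times\dots\times K_k/L_k$ of the form
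\begin{equation}\label{eq:tower}
(x_1,\dots,x_k)\mapsto\big(\va_1x_1,\ \va_2(x_1)x_2,\ \dots,\ \va_k(x_1,\dots,x_{k-1})x_k\big),
\end{equation}
where $\va_j$ is a Borel map with values in $K_j$. We call an automorphism \emph{finite-dimensional distal} if it is a factor of such a map, taken with some invariant probability measure.

\begin{ThA}\label{ThA}
Let $T$ be a totally ergodic finite-dimensional distal automorphism of $(X,\mu)$. Then, for every $f\in L^2_0(X,\mu)$,
\begin{equation}\label{eq:main}
\lim_{s\to\infty}\ \sup_{\substack{r\ge1\\ (r,s)=1}}\ \sup_{\rho\in J(T^r,T^s)}\ \sup_{\|g\|_2\le1}\Big|\int_{X\times X}f\ot g\,d\rho\Big|=0.
\end{equation}
In particular, $T$ has the AOP property.
\end{ThA}

An ergodic affine unipotent diffeomorphism of a compact connected nilmanifold is a totally ergodic tower of torus extensions, so Theorem~\ref{ThA} contains \cite[Theorem~A]{FFKL}. No algebraic structure, regularity or Diophantine condition is required here, and the groups need not be abelian. For example, the theorem applies to every totally ergodic Anzai skew product with a measurable cocycle.

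\begin{CorA}\label{CorB}
Every totally ergodic inverse limit of finite-dimensional distal automorphisms has the AOP property. In particular, so does every totally ergodic isometric extension of a finite-dimensional distal automorphism, whatever its compact metrizable structure group.
\end{CorA}

One more extension, even by two points, can destroy the property. It can do so inside any prescribed sequence of pairs of primes.

\begin{ThA}\label{ThC}
Let $\alpha$ be irrational and let $(p_i,q_i)_{i\ge1}$ be pairs of distinct primes with $p_i,q_i\to\infty$. There exist an inverse limit $(Y,T)$ of finite extensions of the circle rotation by $\alpha$, and a totally ergodic extension $T_\va$ of $T$ acting on $Y\times\Z/2\Z$, with the following property. For some $i_1<i_2<\cdots$ and some $\rho_n\in J\big((T_\va)^{p_{i_n}},(T_\va)^{q_{i_n}}\big)$, the function $f(y,z)=(-1)^z$ satisfies
\[
\int f\ot f\,d\rho_n\longrightarrow1.
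\]
Thus $T_\va$ is a totally ergodic distal automorphism without the AOP property.
\end{ThA}

Hence two is the least number of isometric extensions of an irrational rotation that can give a totally ergodic system without AOP. We do not decide whether one extension can suffice over a rotation whose group of eigenvalues is not finitely generated.

The proof of Theorem~\ref{ThA} does not try to exclude non-trivial joinings of $T^r$ and $T^s$. In Section~\ref{s:join} we show that each ergodic joining is induced by a finite-to-finite correspondence between two factors. In Section~\ref{s:aop} we take the symmetries of this correspondence whose order is prime to $r$. They give self-joinings which are invariant not only under $T^r$, but under a power of $T$ independent of $r$ and $s$. Invariance therefore survives the limit $s\to\infty$, and the limit is forced to be the product measure. Theorem~\ref{ThC} is proved in Section~\ref{s:ex}, using solvable quotients of a generalized Baumslag--Solitar group.

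Section~\ref{s:ext} rests on the Furstenberg--Zimmer theory. Lemma~\ref{l:conf} is a known form of the quasi-disjointness of distal systems \cite{Berg,MRR}; compare the confined extensions of \cite{Ben}. Section~\ref{s:ex} uses some classical devices: the Fox derivative, co-induction, limits of coboundaries, and the random labelling of a fine partition as in \cite{AW}.

\section{On group extensions and their joinings}\label{s:ext}

\subsection{Background}
Unless stated otherwise, the systems considered are factors of one ergodic system $(W,S)$, and are identified with invariant $\sigma$-algebras. We write $B\perp_AD$ when $B$ and $D$ are relatively independent over $A$. Compact groups are metrizable, and $K^0$ is the identity component of $K$.

A cocycle $\va:A\to K$ defines the skew product $S_\va(x,k)=(Sx,\va(x)k)$, which commutes with the right translations by $K$. An ergodic extension of $A$ is a \emph{$K$-extension} if it is isomorphic over $A$ to such a skew product with the product measure. Its quotients by closed subgroups of $K$ are the \emph{isometric} extensions of $A$. We use the following standard facts; see \cite{Zi}, \cite[\S\S6--7]{Fu} and \cite[Chapters 3, 6 and 9]{Gl}.

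\begin{itemize}
\item[(G1)] The ergodic $S_\va$-invariant measures lying over the measure of $A$ form one $K$-orbit. Each of them is an $M$-extension of $A$, where $M<K$ is its stabilizer. If the product measure is ergodic, it is the only invariant lift.

\item[(G2)] Let $B$ be a $K$-extension of $A$. The map $L\mapsto B/L$ is a bijection from the closed subgroups of $K$ onto the factors between $A$ and $B$. If $D\supset A$, then $B\vee D$ is an extension of $D$ by a closed subgroup $M=\Gal(B|D)$ of $K$. We have $B\cap D=B/M$, and $B\perp_AD$ if and only if $M=K$.

If $B'$ is a $K'$-extension of $A$, then $B\vee B'$ is an extension of $A$ by a subgroup $\mathcal J<K\times K'$ which projects onto both factors. The group $\Gal(B|B')=\{k:(k,1)\in\mathcal J\}$ is then normal in $K$. If $B'\subset B$, then $K'$ is the corresponding quotient of $K$.

\item[(G3)] An ergodic extension $B\supset A$ has a largest isometric subextension $\Kr(B/A)$, the \emph{relative Kronecker factor}. It is spanned by the invariant $A$-modules of finite rank, so it does not change when $S$ is replaced by an ergodic power. For any ergodic extension $D$ of $A$, every invariant function on the relative product $B\times_AD$ is measurable with respect to $\Kr(B/A)\times_AD$.
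\end{itemize}

An ergodic extension is \emph{finite}, of degree $d$, if its conditional measures have exactly $d$ atoms and no continuous part. It is then a skew product with a cocycle in the symmetric group $\mathfrak S_d$, and hence a factor of an ergodic finite group extension. Finiteness is transitive, and if $B$ is finite over $A$ and $D\supset A$, then $B\vee D$ is finite over $D$.

\begin{Lemma}\label{l:conn}
Let $B$ be a $K$-extension of $A$ with $K$ connected, and let $D$ be finite over $A$. Then $B\perp_AD$.
\end{Lemma}
\begin{proof}
The factor $B\cap D$ is finite over $A$, so $\Gal(B|D)$ has finite index in $K$. Hence it equals $K$.
\end{proof}

\subsection{Lie towers}
We call $B$ a \emph{Lie tower over $A$} if $A=B_0\subset\dots\subset B_k=B$, where $B_j$ is a $K_j$-extension of $B_{j-1}$ and $K_j$ is a compact Lie group. If $A$ is trivial, we simply say \emph{Lie tower}. By (G2), a Lie tower is a Lie tower over each of its factors, and an ergodic joining of two Lie towers is a Lie tower.

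\begin{Lemma}\label{l:cl}
A Lie tower $B$ over $A$ contains a largest finite extension of $A$.
\end{Lemma}
\begin{proof}
The join of two finite extensions is finite, so it is enough to bound the degree of a finite extension $D\subset B$ of $A$. Let $d_j$ be the degree of $D_j=D\vee B_j$ over $B_j$, and let $M_j=\Gal(B_j|D_{j-1})$. The factor $B_j/M_j\subset D_{j-1}$ is finite over $B_{j-1}$, so $[K_j:M_j]\le[K_j:K_j^0]$. By (G2), $B_j$ and $D_{j-1}$ are relatively independent over $B_j/M_j$, whence $d_{j-1}=[K_j:M_j]\,d_j$. As $d_k=1$, we get $d_0\le\prod_j[K_j:K_j^0]$.
\end{proof}

\begin{Lemma}\label{l:ind}
Let $B,D\supset A$.
\begin{itemize}
\item[(i)] If $B$ is a Lie tower over $A$ and $B\times_AD$ is ergodic, then $B\times_AD$ is the only joining of $B$ and $D$ over $A$.
\item[(ii)] If $B$ is a Lie tower over $A$ and $\Kr(B/A)\perp_AD$, then $B\perp_AD$.
\item[(iii)] If $B\perp_AD$, then every isometric extension $E$ of $D$ contained in $B\vee D$ is contained in $\Kr(B/A)\vee D$.
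\end{itemize}
\end{Lemma}
\begin{proof}
For (i), apply the last assertion of (G1) successively to the extensions $B_j\times_AD\to B_{j-1}\times_AD$.

In (ii), the system $\Kr(B/A)\times_AD$ is a factor of $W$, hence ergodic. By (G3), $B\times_AD$ is ergodic, and (i) applies.

For (iii), write $E=D\times K/L$. Let $\xi$ be the second coordinate and $d$ a $K$-invariant metric on $K/L$. The system $(B\vee D)\times_DE=B\times_AE$ carries two copies $\xi,\xi'$ of this coordinate, and $d(\xi,\xi')$ is invariant. By (G3) and Fubini's theorem, $d(\xi,w)$ is measurable with respect to $\Kr(B/A)\vee D$ for almost every $w\in K/L$. These functions determine $\xi$.
\end{proof}

\begin{Lemma}\label{l:normal}
Let $B$ be a Lie tower over $A$ containing no proper finite extension of $A$. Then $\Kr(B/A)$ is an extension of $A$ by a connected compact group.
\end{Lemma}
\begin{proof}
Write $\Kr(B/A)=P/L$, where $P$ is a $G$-extension of $A$, and work in an ergodic joining of $P$ and $B$ over $P/L$. Put $G_j=\Gal(P|B_j)$, so that $G_0=G$. Both $P\vee B_j$ and $B_{j+1}$ are group extensions of $B_j$, so $G_{j+1}$ is normal in $G_j$ by (G2). The factor $P\cap B$ is isometric over $A$ and contains $P/L$, so $G_k=L$.

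By assumption, $L$ lies in no proper open subgroup of $G$. This means that $G/L$ is connected. By Lemma~\ref{l:group} of the appendix, $L$ is normal in $G$.
\end{proof}

\begin{Lemma}\label{l:conf}
Let $(X,\mu,T)$ be an ergodic Lie tower with Kronecker factor $Z$. A self-joining $\nu$ of $T$ which projects to the product measure on $Z\times Z$ is equal to $\mu\ot\mu$.
\end{Lemma}
\begin{proof}
Regard $Z$ as a group rotation, and disintegrate $\nu=\int\nu^c\,dc$ and $\mu\ot\mu=\int\mu^c\,dc$ over the invariant function $c=z'-z$. For almost every $c$, both $\nu^c$ and $\mu^c$ have marginals $\mu$, by ergodicity. They are joinings over $Z$ when the second copy of $X$ is mapped to $Z$ by $z'-c$, and $\mu^c$ is the relative product. By (G3), the invariant functions of $\mu\ot\mu$ are functions of $c$, so almost every $\mu^c$ is ergodic. Lemma~\ref{l:ind}(i) gives $\nu^c=\mu^c$.
\end{proof}

\section{Joinings of Lie towers}\label{s:join}

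In this section $(X,T)$ is a totally ergodic Lie tower and $r\ge1$. We assume that $(X,T^r)$ and another Lie tower $X'$ are factors of an ergodic Lie tower $(W,S)$. A factor contained in $X$ is $T^r$-invariant, but it need not be $T$-invariant.

For a factor $A$, let $\cl(A)$ be its largest finite extension in $W$ (Lemma~\ref{l:cl}). The operation $\cl$ is monotone and idempotent. Put
\[
\Omega=\cl(X').
\]

\subsection{Matched factors}
We call a factor $V\subset X$ \emph{matched} if it is $T$-invariant and $\cl(V)=\cl(V')$ for some factor $V'\subset X'$. A matched factor and its closure lie in $\Omega$.

\begin{Lemma}\label{l:step}
Let $V$ be matched, put $A=\cl(V)$, and assume that $X\cap A=V$. Then, for the automorphism $T$, the factor $P=\Kr(X/V)$ is a $G$-extension of $V$ with $G$ connected. There are closed normal subgroups $M_1\subset M$ of $G$, with $M/M_1$ finite, such that:
\begin{itemize}
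\item[(i)] $P/M$ is matched;
\item[(ii)] $P\cap\Omega=P/M_1$;
\item[(iii)] if a function of modulus one on $P$ transforms under a character of $G/M$, then it equals $uv$, where $|u|=|v|=1$, $u$ is $A$-measurable and $v$ is $X'$-measurable.
\end{itemize}
\end{Lemma}
\begin{proof}
The first assertion is Lemma~\ref{l:normal} for $T$. Put $V'=X'\cap A$, so that $\cl(V')=A$. By the same lemma, $P'=\Kr(X'/V')$ is a $G'$-extension of $V'$ with $G'$ connected.

By Lemma~\ref{l:conn}, $P\vee A$ and $P'\vee A$ are extensions of $A$ by the full groups $G$ and $G'$. Their join is an extension of $A$ by a subgroup $\mathcal J<G\times G'$ projecting onto both factors. By Goursat's lemma, $\mathcal J$ is the preimage of the graph of an isomorphism $G/M\to G'/M'$, where $M$ and $M'$ are closed and normal. Thus
\[
(P/M)\vee A=(P'/M')\vee A .
\]
Taking closures gives $\cl(P/M)=\cl(P'/M')$. Since $G$ commutes with $T$, this proves (i).

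For (iii), let $v$ be the corresponding character of $G'/M'$, evaluated on the group coordinate of $P'$. The quotient of the given function by $v$ is $\mathcal J$-invariant, hence $A$-measurable.

It remains to prove (ii). By Lemma~\ref{l:ind}(ii), $X'\perp_{V'}A$. Lemma~\ref{l:ind}(iii) then gives
\[
P\cap(X'\vee A)=P\cap(P'\vee A)=P/M,
\]
so $\Gal(P|X'\vee A)=M$. As $\Omega$ is finite over $X'\vee A$, the group $M_1=\Gal(P|\Omega)$ has finite index in $M$, and hence contains $M^0$. The group $M/M^0$ is totally disconnected and normal in the connected group $G/M^0$, so it is central. Therefore $M_1$ is normal in $G$.
\end{proof}

\begin{Prop}\label{p:struct}
The factor $U=X\cap\Omega$ is matched, and $X\perp_U\Omega$.
\end{Prop}
\begin{proof}
As $\cl$ is monotone and idempotent, the join of any family of matched factors is matched. Let $V$ be the largest matched factor. The factor $X\cap\cl(V)$ is the largest $T^r$-invariant finite extension of $V$ in $X$. It is $T$-invariant, because $T$ preserves $V$ and commutes with $T^r$. So it is matched, and equals $V$.

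Apply Lemma~\ref{l:step}. Maximality gives $M=G$, and connectedness gives $M_1=G$. Thus $\Kr(X/V)\perp_V\Omega$, and Lemma~\ref{l:ind}(ii) yields $X\perp_V\Omega$. In particular $X\cap\Omega=V$.
\end{proof}

\subsection{The tower of the matched factor}
Let $X_0\subset\dots\subset X_k=X$ be a tower for $T$, with groups $K_j$. If $K$ is a compact Lie group, then $K/K^0$ is finite, the centre of $K^0$ is a compact abelian Lie group, and the quotient of $K^0$ by its centre is a product of simple groups with trivial centre. Refining the tower, we may therefore assume that
\begin{equation}\label{eq:types}
\text{each $K_j$ is finite, or $\T$, or connected and simple with trivial centre.}
\end{equation}
Put $U_j=X_j\cap\Omega$. Proposition~\ref{p:struct} applies to each $X_j$, so $U_j$ is matched and $X_j\perp_{U_j}\Omega$.

\begin{Lemma}\label{l:tower}
If $K_j$ is finite, then $U_j$ is finite over $U_{j-1}$, of degree at most $|K_j|$. If $K_j$ is connected and $U_j\ne U_{j-1}$, then $(U_j,T)$ is a $K_j$-extension of $(U_{j-1},T)$. If moreover $K_j=\T$, then for some $m\ge1$ the group coordinate $z$ of $U_j$ satisfies
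\begin{equation}\label{eq:uv}
e^{2\pi imz}=uv,
\end{equation}
where $|u|=|v|=1$, $u$ is $\cl(U_{j-1})$-measurable and $v$ is $X'$-measurable.
\end{Lemma}
\begin{proof}
Put $V=U_{j-1}$. Since $X_{j-1}\perp_VU_j$, the conditional measures of $U_j$ over $V$ and over $X_{j-1}$ coincide. This settles the case of finite $K_j$.

Let $K_j$ be connected. The join of $X_j\cap\cl(V)$ with $X_{j-1}$ is finite over $X_{j-1}$, so it equals $X_{j-1}$. Hence $X_j\cap\cl(V)\subset X_{j-1}\cap\Omega=V$, and Lemma~\ref{l:step} applies to $V\subset X_j$.

The factor $U_j\vee X_{j-1}\subset X_j$ is isometric over $X_{j-1}$. By Lemma~\ref{l:ind}(iii), $U_j\subset\Kr(U_j/V)\vee X_{j-1}$. As $X_{j-1}\perp_VU_j$, this forces $U_j=\Kr(U_j/V)$. Therefore $U_j=P\cap\Omega$ is a $G/M_1$-extension of $V$ for $T$.

By relative independence, $U_j\vee X_{j-1}$ is a $G/M_1$-extension of $X_{j-1}$. So $G/M_1$ is a quotient of $K_j$, by (G2). In view of \eqref{eq:types}, it is trivial or isomorphic to $K_j$. Finally, \eqref{eq:uv} is Lemma~\ref{l:step}(iii) with $m=|M/M_1|$.
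\end{proof}

\section{AOP property for finite-dimensional distal automorphisms}\label{s:aop}

\subsection{Symmetries of order prime to $r$}
We keep the notation of Section~\ref{s:join}. Let $\widehat\Omega$ be an ergodic extension of $X'$ by a finite group $\mathcal G$, having $\Omega$ as an intermediate factor. Let $\pi_j:\widehat\Omega\to U_j$ be the factor maps. Put
\[
n_j=\prod_{i\le j,\ K_i\text{ finite}}|K_i|!\,.
\]
These integers depend only on the tower of $(X,T)$.

\begin{Prop}\label{p:inv}
Let $R\in\mathcal G$ have order $Q$ prime to $r$. Let $\lambda_j$ be the distribution of $(\pi_j\circ R^t)_{t\in\Z/Q\Z}$ on $U_j^Q$. Then $\lambda_j$ is invariant under the diagonal action of $T^{n_j}$.
\end{Prop}
\begin{proof}
We write $T$ also for the diagonal action. The system $(U_j^Q,\lambda_j,T^r)$ is the factor $\widehat U_j=\bigvee_tR^{-t}U_j$ of $\widehat\Omega$. So $\lambda_j$ is ergodic for $T^r$, and it is invariant under the cyclic shift $\sigma$ of the coordinates.

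Put $\widehat A_j=\bigvee_tR^{-t}\cl(U_j)\supset\widehat U_j$. Since $U_j$ is matched, $\cl(U_j)$ is finite over a factor of $X'$. As $R$ fixes that factor, $\widehat A_j$ is finite over it too. Consequently,
\begin{equation}\label{eq:fin}
\widehat A_j\text{ is finite over }R^{-t}U_j\text{ for every }t.
\end{equation}

We argue by induction on $j$. The case $j=0$ is trivial, and so is the inductive step when $U_j=U_{j-1}$. Let $n=n_{j-1}$, and assume that $T^n$ preserves $\lambda_{j-1}$.

Suppose that $K_j$ is finite. By Lemma~\ref{l:tower}, $(U_j,T)$ is given by a cocycle over $U_{j-1}$ with values in $\mathfrak S_d$, where $d\le|K_j|$. Lift $\lambda_j$ to a $T^r$-ergodic measure $\lambda$ on $U_{j-1}^Q\times\mathfrak S_d^Q$. Then $T^n\lambda$ is another $T^r$-ergodic lift of $\lambda_{j-1}$. By (G1), it is the right translate $\lambda\kappa$ by some $\kappa\in\mathfrak S_d^Q$. Right translations commute with $T$, so $T^{n\cdot d!}\lambda=\lambda\kappa^{d!}=\lambda$, as required.

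Now suppose that $U_j$ is a $K_j$-extension of $U_{j-1}$ with $K_j$ connected. In the same way, $T^n\lambda_j=\lambda_j\kappa$ for some $\kappa\in K_j^Q$. Let $M<K_j^Q$ be the stabilizer of $\lambda_j$. We must show that $\kappa\in M$.

The measures $\lambda_j$ and $T^n\lambda_j$ have the same stabilizer, so $\kappa$ normalizes $M$. Since $T^{nr}\lambda_j=\lambda_j$, we have $\kappa^r\in M$. By \eqref{eq:fin} for $j-1$ and Lemma~\ref{l:conn}, each coordinate projection $M\to K_j$ is onto, and hence so is its restriction to $M^0$. By \eqref{eq:fin} for $j$, these projections have finite kernels.

\smallskip\noindent\textbf{Simple case.}
Multiplying $\kappa$ on the left by an element of $M$, we may assume that its coordinate $\kappa_0$ is trivial. For $h\in M^0$, the commutator $[\kappa,h]$ then lies in the finite kernel of the projection on the coordinate $0$. By connectedness it is trivial. Thus each $\kappa_t$ is central in $K_j$, and $\kappa=1$.

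\smallskip\noindent\textbf{Circle case.}
We use additive notation. Let $z_t=z\circ R^t$. By \eqref{eq:uv},
\[
e^{2\pi im(z_t-z_0)}=(u\circ R^t)/u .
\]
This function is measurable with respect to $\widehat A_{j-1}$, which is finite over $\widehat U_{j-1}$. It is therefore $M^0$-invariant. It follows that $M^0$ lies in the diagonal circle of $\T^Q$, and so equals it.

Both $\lambda_j$ and $T^n\lambda_j$ are $\sigma$-invariant, so $\kappa-\sigma^t\kappa\in M$ for every $t$. The element $\sum_t\sigma^t\kappa$ is diagonal, hence belongs to $M$. Summing over $t$ gives $Q\kappa\in M$. As $r\kappa\in M$ and $(r,Q)=1$, we conclude that $\kappa\in M$.
\end{proof}

\subsection{Proofs of Theorem~\ref{ThA} and Corollary~\ref{CorB}}

\begin{proof}[Proof of Theorem~\ref{ThA}]
We first reduce to Lie towers. Property \eqref{eq:main} passes to factors, since joinings extend relatively independently. It also passes from $T^n$ to $T$, since $J(T^r,T^s)\subset J(T^{nr},T^{ns})$.

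Formula \eqref{eq:tower} defines a map of $\prod K_j$ commuting with the right action of $\prod L_j$. The invariant measure lifts to this space. Almost every ergodic component of the lift has $T$ as a factor, and is a Lie tower by (G1).

The group of eigenvalues of a Lie tower is finitely generated. Indeed, an eigenfunction of a $K$-extension transforms under a character of $K$, it comes from the base if that character is trivial, and the characters of a compact Lie group form a finitely generated group. Let $n$ be the order of the torsion subgroup of the eigenvalue group. Each ergodic component of the $n$-th power of our tower is totally ergodic, is a Lie tower by (G1), and has $T^n$ as a factor.

We may thus assume that $(X,T)$ is a totally ergodic Lie tower satisfying \eqref{eq:types}. Its Kronecker factor is an ergodic rotation of a torus $Z=\T^d$. Write $Z[s]=\{c\in Z:sc=0\}$.

Let $(r,s)=1$ and $\rho\in J(T^r,T^s)$. By ergodic decomposition, we may take $\rho$ ergodic. Let $W$ be the joined system, with $X$ its first coordinate and $X'$ its second. The supremum over $g$ in \eqref{eq:main} is $\|\E_\rho(f|X')\|_2$.

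A character $\chi\in\Z^d$ of $Z\subset X$ is $X'$-measurable if and only if its eigenvalue for $T^r$ is an eigenvalue of $T^s$. This means that $r\chi\in s\Z^d$, i.e.\ $\chi\in s\Z^d$. Hence $Z\vee X'$ is a $Z[s]$-extension of $X'$. In particular $Z\subset U=U_k$, and $\mathcal G$ maps onto $Z[s]$.

For each $c\in Z[s]$, choose $R_c\in\mathcal G$ acting on $Z$ as the rotation by $c$. Replacing $R_c$ by a suitable power with the same image, we may assume that all prime factors of its order $Q_c$ divide $s$. Then $(r,Q_c)=1$. On $U\times U$, average the distributions of $(\pi_k,\pi_k\circ R_c^t)$, first over $t\in\Z/Q_c\Z$ and then over $c\in Z[s]$. Let $\nu_\rho$ be the relatively independent extension of this measure to $X\times X$. By Proposition~\ref{p:inv}, $\nu_\rho$ is a self-joining of $T^{n_k}$.

Let $f_U=\E(f|U)$. By Proposition~\ref{p:struct}, $\E_\rho(f|X')=\E_\rho(f_U|X')$. Averaging over the powers of $R_c$ is the orthogonal projection onto a subspace of $L^2(\widehat\Omega)$ containing $L^2(X')$. Hence
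\begin{equation}\label{eq:dom}
\int f\ot\bar f\,d\nu_\rho=\frac1{|Z[s]|}\sum_{c\in Z[s]}\Big\|\frac1{Q_c}\sum_tf_U\circ R_c^t\Big\|_2^2\ \ge\ \|\E_\rho(f|X')\|_2^2 .
\end{equation}

The projection of $\nu_\rho$ on $Z\times Z$ is the distribution of $(z,z+tc)$, where $z$ is uniform and independent of $(c,t)$. For a non-trivial character $\chi=(\chi_1,\dots,\chi_d)$, the mean of $\chi(tc)$ is the probability that $\chi$ is trivial at $c$. This equals $\gcd(s,\chi_1,\dots,\chi_d)/s$, which tends to zero as $s\to\infty$.

Now take any sequence of triples $(r,s,\rho)$ as above with $s\to\infty$. The self-joinings of $T^{n_k}$ form a compact set, and every limit point of the measures $\nu_\rho$ projects to the product measure on $Z\times Z$. By Lemma~\ref{l:conf} for $T^{n_k}$, we get $\nu_\rho\to\mu\ot\mu$. Since $f$ has zero mean, \eqref{eq:dom} gives $\|\E_\rho(f|X')\|_2\to0$.
\end{proof}

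\begin{proof}[Proof of Corollary~\ref{CorB}]
It suffices to check \eqref{eq:aop} on a dense set of functions, so the AOP property passes to inverse limits. A compact metrizable group is an inverse limit of compact Lie groups. Hence an isometric extension of a finite-dimensional distal automorphism is an inverse limit of such automorphisms.
\end{proof}

\section{A distal automorphism without the AOP property}\label{s:ex}

Fix $\alpha$ and $(p_i,q_i)$ as in Theorem~\ref{ThC}. We identify $\Z/2\Z$ with the field $\F_2$.

\subsection{A group and its solvable quotients}
Let
\[
\Gamma=\big\langle\,a,g_1,g_2,\ldots\ \big|\ g_ia^{p_i}g_i^{-1}=a^{q_i},\ i\ge1\,\big\rangle .
\]
By induction on the length of $\gamma\in\Gamma$, we see that
\begin{equation}\label{eq:comm}
\text{for each $L\ge1$ there is $L'\ge1$ with }\gamma a^{L'}\gamma^{-1}\in\langle a^L\rangle .
\end{equation}
The group $\Gamma$ acts on $\Q$ by $ax=x+1$ and $g_ix=q_ix/p_i$. Write $\gamma x=d_\gamma x+t_\gamma$, and let $N$ be the kernel of this action.

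Call a homomorphism $\pi$ from $N$ to a finite group \emph{periodic} if there is $L\ge1$ with $\pi(a^{-L}na^L)=\pi(n)$ for all $n\in N$. Finite products of periodic homomorphisms are periodic. By \eqref{eq:comm}, so is the composition of a periodic homomorphism with conjugation by an element of $\Gamma$.

Let $N_k$ be the intersection of the kernels of all periodic homomorphisms into solvable groups of derived length at most $k$. Then $N_0=N$, each $N_k$ is normal in $\Gamma$, and $\Gamma_k=\Gamma/N_k$ is solvable of derived length at most $k+2$. As $N$ is countable, there are countable families $\emptyset=\Pi_0\subset\Pi_1\subset\cdots$ of periodic homomorphisms such that $N_k$ is the common kernel of the members of $\Pi_k$.

For given $k$ and $i$, let $I=\langle a^{p_i}\rangle\backslash\Gamma_k$, and let $o\in I$ be the trivial coset. The space $\F_2[I]$ is a right $\Gamma$-module. Define $\bar\partial:\Gamma\to\F_2[I]$ by
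\[
\bar\partial(\gamma\gamma')=(\bar\partial\gamma)\gamma'+\bar\partial\gamma',\qquad\bar\partial g_i=o,
\]
and $\bar\partial=0$ on the other generators. This is consistent with the relations, because $oa^{p_i}=o$.

\begin{Lemma}\label{l:fox}
The map $\bar\partial$ factors through $\Gamma_{k+1}$.
\end{Lemma}
\begin{proof}
It is enough to show that if $n_0\in N$ and $\bar\partial n_0\ne0$, then $n_0\notin N_{k+1}$. Take $x$ in the support of $\bar\partial n_0$. Since $\langle a\rangle\cap N$ is trivial, $N/N_k$ acts freely on $I$. Choose a periodic $\pi:N\to K$, with $K$ of derived length at most $k$, such that the map $xn\mapsto\pi(n)$ is injective on the part of the support lying in $xN$. Extend this map linearly, and by zero on $I\setminus xN$, to $\beta:\F_2[I]\to\F_2[K]$. Then $\beta(\bar\partial n_0)\ne0$, and
\[
n\mapsto\big(\pi(n),\beta(\bar\partial n)\big)
\]
is a homomorphism into the finite group $K\ltimes\F_2[K]$, whose derived length is at most $k+1$.

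This homomorphism is periodic. Indeed, by \eqref{eq:comm} there is a period $L$ of $\pi$ with $xa^L=x$. Then $xna^L=x(a^{-L}na^L)$, so $\beta(va^L)=\beta(v)$ for every $v\in\F_2[I]$. Finally, $\bar\partial(a^{-L}na^L)=(\bar\partial n)a^L$.
\end{proof}

\subsection{The base system}

\begin{Prop}\label{p:base}
There is a measure preserving action of $\Gamma$ on a standard probability space $(Y,\mu)$, with factors $Y_0\subset Y_1\subset\cdots$, such that:
\begin{itemize}
\item[(i)] $\Gamma$ acts on $Y_k$ through an essentially free action of $\Gamma_k$;
\item[(ii)] the automorphism $T$ given by $a$ is an inverse limit of finite extensions of the rotation by $\alpha$;
\item[(iii)] $T$ is totally ergodic.
\end{itemize}
\end{Prop}
\begin{proof}
Let $Y_0=\operatorname{Hom}(\Q,\T)$, with Haar measure and the action
\[
(\gamma y)(\xi)=y(d_\gamma\xi)+t_\gamma\xi\alpha,\qquad\xi\in\Q .
\]
As $Y_0$ is a vector space over $\Q$, an element outside $N$ has at most one fixed point. The element $a$ acts as a totally ergodic rotation, which is the inverse limit of the circle rotations by $\alpha/n!$. Put $x_\gamma(y)=(\gamma y)(1)=y(d_\gamma)+t_\gamma\alpha$.

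Let $\Pi=\bigcup_k\Pi_k$. For $\pi\in\Pi$, with target $K=K_\pi$, fix a period $L=L_\pi$. Let $\theta_\pi:\T\to K$ be a measurable map, to be chosen below. Since $\pi$ is periodic, the formulas
\[
n(y,\kappa)=(y,\kappa\,\pi(n)^{-1}),\qquad a^L(y,\kappa)=\big(a^Ly,\theta_\pi(y(1))\,\kappa\big)
\]
define an action of $\Delta_\pi=\langle a^L\rangle\ltimes N$ on $Y_0\times K$. We co-induce it to $\Gamma$, relatively to $Y_0$. That is, we consider pairs $(y,\omega_\pi)$, where $\omega_\pi:\Gamma\to K$ satisfies
\[
\omega_\pi(n\gamma)=\omega_\pi(\gamma)\pi(n)^{-1},\qquad\omega_\pi(a^L\gamma)=\theta_\pi(x_\gamma(y))\,\omega_\pi(\gamma).
\]
Such a map is determined by arbitrary values on representatives of $\Delta_\pi\backslash\Gamma$. Take these values, for all $\pi\in\Pi$, to be uniformly distributed, independent of each other and of $y$. This defines $(Y,\mu)$. The measure does not depend on the representatives, so it is preserved by the action
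\[
\gamma\big(y,(\omega_\pi)\big)=\big(\gamma y,(\omega_\pi(\,\cdot\,\gamma))\big).
\]

Let $Y_k$ be generated by $y$ and by the $\omega_\pi$ with $\pi\in\Pi_k$. An element $n\in N$ multiplies $\omega_\pi(\gamma)$ on the right by $\pi(\gamma n\gamma^{-1})^{-1}$. So it acts trivially on $Y_k$ if $n\in N_k$, and has no fixed point otherwise. This proves (i).

By \eqref{eq:comm}, $a$ has finite orbits on $\Delta_\pi\backslash\Gamma$. On the coordinates belonging to finitely many such orbits, $T$ acts through a cocycle depending on finitely many $x_\gamma(y)$. The cocycle is thus a function of $y(1/n!)$ for some $n$. This proves (ii).

We now show that (iii) holds for a residual set of $\theta=(\theta_\pi)$, in the Polish space given by convergence in measure in each coordinate. Let $\mathcal E$ be a finite set of pairs $(\pi,\gamma)$ for which the pairs $(\pi,\Delta_\pi\gamma)$ are distinct. Let $m\ge1$ satisfy $\gamma a^m\gamma^{-1}\in\langle a^{L_\pi}\rangle$ for all $(\pi,\gamma)\in\mathcal E$. The coordinates $y$ and $\omega_\pi(\gamma)$, $(\pi,\gamma)\in\mathcal E$, give a factor $Y_0\times K_{\mathcal E}$ of $T^m$, where $K_{\mathcal E}=\prod_{(\pi,\gamma)\in\mathcal E}K_\pi$. These factors exhaust $Y$, and $m$ may be replaced by any multiple. So it suffices to make all of them ergodic.

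Let $u$ be bounded on $Y_0$, and let $v$ have zero mean on $K_{\mathcal E}$. Denote by $D(\theta)$ the norm of the projection of $u\ot v$ on the $T^m$-invariant functions. It is the infimum of the norms of the ergodic averages of $u\ot v$, so it is upper semicontinuous in $\theta$. Only countably many $\mathcal E,m,u,v$ are needed. By Baire's theorem, it remains to show that $\{D<\vep\}$ is dense for each $\vep>0$.

Given $\theta$, take for each $\pi$ occurring in $\mathcal E$ a high Rokhlin tower, with small remainder, for the rotation by $L_\pi\alpha$. Partition its base and the remainder into finitely many cells of diameter at most $\delta$. We call \emph{pieces} the columns over the cells of the base, and the cells of the remainder. Give $b_\pi:\T\to K_\pi$ independent uniformly distributed values on all the cells, independently for different $\pi$. Continue it up the columns by $b_\pi(x+L_\pi\alpha)=\theta_\pi(x)b_\pi(x)$. Then
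\[
\theta'_\pi(x)=b_\pi(x+L_\pi\alpha)b_\pi(x)^{-1}
\]
agrees with $\theta_\pi$ outside the top level and the remainder. The other coordinates of $\theta$ are left unchanged.

Put $B(y)=(b_\pi(x_\gamma(y)))_{(\pi,\gamma)\in\mathcal E}$. For $\theta'$, the $T^m$-invariant functions on $Y_0\times K_{\mathcal E}$ are the functions of $B(y)^{-1}\kappa$. Hence
\[
D(\theta')^2=\frac1{|K_{\mathcal E}|}\sum_{\kappa\in K_{\mathcal E}}\iint u(y)\overline{u(y')}\,v(B(y)\kappa)\,\overline{v(B(y')\kappa)}\,dy\,dy'.
\]
Distinct cosets $\Delta_\pi\gamma$ have distinct values of $(d_\gamma,\,t_\gamma\bmod L_\pi)$, and $\alpha$ is irrational. Thus, for almost every $(y,y')$ and for each $\pi$, the points $x_\gamma(y)$ and $x_\gamma(y')$ with $(\pi,\gamma)\in\mathcal E$ lie in pairwise distinct orbits of the rotation by $L_\pi\alpha$. Keep the towers fixed and let $\delta\to0$. These points then eventually lie in distinct pieces, in which case $B(y)$ and $B(y')$ are independent and uniform. So the expected value of $D(\theta')^2$ tends to zero, which proves density.
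\end{proof}

\subsection{Perturbing a transfer function}

\begin{Lemma}\label{l:pert}
Let $F$ be a finite subset of $\{a,g_1,g_2,\dots\}$, let $H:Y_k\to\F_2$ be measurable, and let $\vep>0$. For every sufficiently large $i$ there is a measurable $h:Y_{k+1}\to\F_2$ such that
\[
\mu\{h\circ s\ne h\}<\vep\quad(s\in F),\qquad\mu\{(H+h)\circ g_i\ne H+h\}<\vep .
\]
\end{Lemma}
\begin{proof}
Let $\mathcal F$ be the free group on $F'=F\cup\{g\}$, where $g$ is a new letter. Its largest solvable quotient of derived length at most $k+3$ is amenable. So this quotient carries a finitely supported probability measure $\eta$ with $\sum_{s\in F'}\|\eta s-\eta\|_1<\vep/2$. The support of $\eta$ consists of words of length at most some $\ell$, which does not depend on $i$.

Map $\mathcal F$ to $\Gamma$ by sending $g$ to $g_i$. The image of $\eta$ in $\Gamma_{k+1}$ satisfies the same inequality. Writing it as an integral of indicators of its upper level sets, we find a finite non-empty set $\Phi\subset\Gamma_{k+1}$, consisting of words of length at most $\ell$, with
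\begin{equation}\label{eq:fol}
\sum_{s\in F'}|\Phi s\,\triangle\,\Phi|<\frac\vep2\,|\Phi| .
\end{equation}

Call a word \emph{short} if its length is at most $\ell+1$. We claim that, for large $i$, distinct elements of $\Gamma_k$ given by short words have distinct images in $I=\langle a^{p_i}\rangle\backslash\Gamma_k$. Indeed, for $w\in\mathcal F$ we have $t_w=P_w(q_i/p_i)$, where $P_w$ is a Laurent polynomial with rational coefficients, independent of $i$. Let $p_i$ and $q_i$ exceed the absolute values of the numerators and denominators of the coefficients of all $P_w$ with $|w|\le2\ell+2$. Suppose that $t_w$ is an integer for such a word. The $p_i$-adic valuation shows that $P_w$ has no positive powers, and the $q_i$-adic valuation shows that it has no negative powers. Then $|t_w|<p_i$. So $w$ is not a non-zero power of $a^{p_i}$ in $\Gamma_k$, and the claim follows.

Define the Fox derivative $\partial:\mathcal F\to\F_2[\Gamma_k]$ by $\partial(ww')=(\partial w)w'+\partial w'$, $\partial g=1$ and $\partial s=0$ for $s\in F$. Thus $\partial w$ is a sum of terminal segments of $w$, and its image in $\F_2[I]$ is $\bar\partial w$. By the claim and Lemma~\ref{l:fox}, two short words which are equal in $\Gamma_{k+1}$ have the same derivative.

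Put $\psi=H\circ g_i+H$, a function on $Y_k$, and
\[
c(w,y)=\sum_{\gamma\in\operatorname{supp}\partial w}\psi(\gamma y).
\]
Then $c(ww',y)=c(w,w'y)+c(w',y)$, with $c(g,\cdot)=\psi$ and $c(s,\cdot)=0$ for $s\in F$. For a short word $w$, the function $c(w,\cdot)$ depends only on the image of $w$ in $\Gamma_{k+1}$.

The action of $\Gamma_{k+1}$ on $Y_{k+1}$ is essentially free. So there is a finite partition of $Y_{k+1}$ such that, for $y$ outside a set of measure less than $\vep/(2|F'|)$, the points $\gamma y$ with $\gamma\in\Phi\cup\Phi F'$ lie in distinct atoms. Order the atoms uniformly at random. Let $\gamma(y)\in\Phi$ be the element for which $\gamma y$ lies in the least atom, with ties broken by a fixed rule, and set
\[
h(y)=c(\gamma(y),y).
\]
Let $s\in F'$, and let $y$ be outside the exceptional set. With probability at least $1-|\Phi s\triangle\Phi|/|\Phi|$, the least atom met by $(\Phi\cup\Phi s)y$ is met by $(\Phi\cap\Phi s)y$. In that case $\gamma(y)=\gamma(sy)s$, and hence
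\[
h(y)=h(sy)+c(s,y).
\]
By \eqref{eq:fol}, for some ordering the measures of the sets where this equality fails have sum over $s\in F'$ less than $\vep$. This is the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{ThC}}

\begin{proof}
Take $(Y,\mu,T)$ from Proposition~\ref{p:base} and a non-constant $H_0:Y_0\to\F_2$. By total ergodicity, $\va_0=H_0\circ T+H_0$ is not constant. Let $\delta>0$ be the smaller of the measures of its two level sets, and put $\vep_n=2^{-n-1}\delta$.

For $n\ge1$, apply Lemma~\ref{l:pert} to $H_{n-1}$, $F=\{a,g_{i_1},\dots,g_{i_{n-1}}\}$ and $\vep_n$. We obtain an index $i_n$, larger than the previous ones, and a function $h_n$ on $Y_n$. Put $H_n=H_{n-1}+h_n$. By the Borel--Cantelli lemma, the limits
\[
\va=\lim_{m\to\infty}(H_m\circ T+H_m),\qquad\xi_n=\lim_{m\to\infty}(H_m\circ g_{i_n}+H_m)
\]
exist almost everywhere. Moreover $\mu\{\va\ne\va_0\}\le\delta/2$, so $\va$ is not constant, and $\mu\{\xi_n\ne0\}\le\sum_{m\ge n}\vep_m\to0$.

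On $Y\times\F_2$, define
\[
T_\va(y,z)=(Ty,z+\va(y)),\qquad G_n(y,z)=(g_{i_n}y,z+\xi_n(y)).
\]
For each $m$, the maps $(y,z)\mapsto(\gamma y,z+H_m(\gamma y)+H_m(y))$ form an action of $\Gamma$. Letting $m\to\infty$ gives
\[
G_n\circ(T_\va)^{p_{i_n}}=(T_\va)^{q_{i_n}}\circ G_n .
\]
So the graph of $G_n$ carries a joining $\rho_n$ of these two powers, and
\[
\int f\ot f\,d\rho_n=\int(-1)^{\xi_n}\,d\mu\longrightarrow1 .
\]

It remains to show that $T_\va$ is totally ergodic. Suppose that $(T_\va)^m$ is not ergodic. Since $T^m$ is ergodic, $(T_\va)^m$ has an invariant function $w(y,z)=u(y)(-1)^z$ with $|u|=1$. The quotient $(w\circ G_n)/w$ is a function on $Y$ which is invariant under $T^{mp_{i_n}}$. It is therefore a constant of modulus one. As $\xi_n\to0$ in measure, it follows that
\[
\Big|\int\bar u\cdot u\circ g_{i_n}\,d\mu\Big|\longrightarrow1 .
\]
But $T$ has the AOP property by Corollary~\ref{CorB}, so these integrals tend to $|\int u\,d\mu|^2$. Hence $u$ is constant, and $f$ is $(T_\va)^m$-invariant. Then $(-1)^\va=(f\circ T_\va)/f$ is $T^m$-invariant, so $\va$ is constant. This is a contradiction.
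\end{proof}

\appendix
\section{A lemma on compact groups}

\begin{Lemma}\label{l:group}
Let $G=G_0\supset G_1\supset\dots\supset G_k=L$ be compact groups, each normal in the preceding one. If $G/L$ is connected, then $L$ is normal in $G$.
\end{Lemma}
\begin{proof}
The hypotheses pass to quotients of $G$, and a closed subgroup is normal if its image in every Lie quotient is normal. So we may assume that $G$ is a Lie group. Let $\mathfrak g_j$ be the Lie algebra of $G_j$, and let $l\in L$. Since $l\in G_{j+1}$ and $G_{j+1}$ is normal in $G_j$, we have
\[
(\operatorname{Ad}l-1)\mathfrak g_j\subset\mathfrak g_{j+1},\qquad 0\le j<k.
\]
Thus $l$ acts unipotently on $\mathfrak g_0/\mathfrak g_k$, the tangent space of $G/L$ at the base point. It also preserves a $G$-invariant Riemannian metric, so it acts trivially on this space. An isometry of a connected Riemannian manifold which fixes a point and the tangent vectors there is the identity. Hence $L$ is the kernel of the action of $G$ on $G/L$.
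\end{proof}

\end{document}
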